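\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{{\rm E}}
\newcommand{\trans}{{\sf T}}
\newcommand{\en}{\varepsilon_n}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The $\ell_1$ snowflake exponent of large finite metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every sufficiently large $n$, the largest exponent $c$ such that $(X,d^c)$ embeds isometrically into $\ell_1$ whenever $(X,d)$ is a metric space with $n$ points. It equals $\log_2(1+1/\lfloor (n-1)/2\rfloor)$, and complete bipartite graphs are extremal. This solves the $\ell_1$ form of a problem of Deza and Maehara for all but finitely many $n$, and improves the known lower bound by a factor tending to four. The proof treats $d^c$ as a kernel matrix, which we normalize and expand entry by entry. If the spectrum of the normalized matrix stays away from zero, the embedding is obtained by sampling. Otherwise an eigenvector splits the space into two classes, and the matrix is close to a spiked matrix around which an exact construction is possible.
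\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Raising the distances of a finite metric space to a small power brings them close to one another, and the resulting space, called a snowflake, eventually embeds isometrically into any $\ell_q$. How small the power must be is a classical question. Denote by $c_q(n)$ the largest $c$ such that $(X,d^c)$ embeds isometrically into $\ell_q$ for every $n$-point metric space $(X,d)$. Blumenthal \cite{BLU36} proved that $c_2(4)=\frac12$. Deza and Maehara \cite{DM90} computed $c_2(6)$, proved that
\begin{align}
\label{eq:DM}
c_2(n)\geq \frac12\log_2\Big(1+\frac1{n-1}\Big)\approx \frac{0.72}n,
\end{align}
and conjectured that complete bipartite graphs are the worst spaces. For the related inequalities of negative type see \cite{LW10,SAN12,FAV14}, and for a recent use of these exponents see \cite{BHKL26}.

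This article is concerned with $c_1(n)$, for which we refer to \cite[Chapter~9]{DL97}. In the $\ell_1$ form of the problem, the bipartite graphs suggest the value
\begin{align}
\label{eq:value}
\log_2\Big(1+\frac1{\lfloor (n-1)/2\rfloor}\Big)\approx\frac{2.88}n .
\end{align}
The best lower bound known to us for large $n$ is \eqref{eq:DM}, which applies because finite Euclidean metrics embed into $\ell_1$. That route cannot give more than about half of \eqref{eq:value}, since bipartite graphs limit $c_2(n)$ to about $1.44/n$. Nor is it enough to check the negative type or hypermetric inequalities, which do not characterize $\ell_1$ metrics on seven or more points \cite{DL97}. One has to produce a distribution of cuts, for a metric that may have as many scales as it has points.

\medskip

We prove that \eqref{eq:value} is the exact value of $c_1(n)$ for all large $n$. The method is borrowed from the analysis of kernel spectral clustering by Couillet and Benaych-Georges \cite{CB16}, which builds on \cite{ELK10}. They observe that, when the off-diagonal entries of a kernel matrix are nearly equal, an entrywise Taylor expansion of its normalized version can be controlled in operator norm. The diagonal contributes a multiple of the identity, and the classes appear through isolated eigenvalues. In \cite{CB16} the entries are nearly equal because the data are random and of large dimension. Here nothing is random, and the same role is played by the smallness of the exponent, once the scales of the metric have been divided out.

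Several tools come from elsewhere. The sine series in Lemma~\ref{lem:balls} is Krivine's \cite{KRI79}. Drawing signs with linear conditional means, as we do for Theorem~\ref{th:gap}, is due to Qaqish \cite{QAQ03}, and our truncation resembles that of \cite{ALS21}. We also use pivotal sampling \cite{DT98} and the heavy--light decomposition of a tree \cite{ST83}. The threshold \eqref{eq:value} is classical for the polygonal inequalities \cite{DM90,DL97}, and Lemma~\ref{lem:cancel} is a weighted statement of that kind.

\medskip

{\it Notations:} Matrices and vectors are indexed by $X$. We write $e_i$ for the basis vectors, $1_n$ for the vector of ones and $J=1_n1_n^\trans$. The norm $\|\cdot\|$ is the Euclidean or the operator norm, and $\|\cdot\|_F$ is the Frobenius norm. Constants in $O(\cdot)$ are absolute. The symbol $\en$ stands for any quantity which, for large $n$, is at most $n^{-\alpha}$ in absolute value, with $\alpha>0$ independent of $n$ and of the metric. It may change at each occurrence, and so absorbs powers of $\ln n$.

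\section{Motivation and statement of main results}
\label{sec:motivation}

Call a matrix \emph{realizable} if it equals $\EE[\sigma\sigma^\trans]$ for some random vector $\sigma$ with entries $\pm1$. Realizable matrices form a convex set, invariant under conjugation by diagonal sign matrices. If $C$ is realizable, then $1-C_{ij}=\EE|\sigma_i-\sigma_j|$ is an $\ell_1$ semimetric. Conversely, every finite $\ell_1$ semimetric is a nonnegative combination of the cut semimetrics $1-\sigma_i\sigma_j$ \cite{DL97}.

We begin with the extremal example. Let $d$ be the path metric of the complete bipartite graph $K_{m,m+1}$, and let $v$ equal $-1$ on the smaller class and $1$ on the larger one. For every sign vector $\sigma$ we have $(v^\trans\sigma)^2\geq1=(\sum_iv_i)^2$. Hence, if $d^c$ embeds into $\ell_1$,
\begin{align*}
0\geq\sum_{i<j}v_iv_jd_{ij}^c=2^cm^2-m(m+1).
\end{align*}
With $m=\lfloor (n-1)/2\rfloor$, this shows that $c_1(n)$ is at most \eqref{eq:value}. Our main result is the converse.

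\begin{theorem}[The $\ell_1$ exponent]
\label{th:main}
There exists $n_0$ such that, for all $n\geq n_0$,
\begin{align*}
c_1(n)=\log_2\Big(1+\frac1{\lfloor (n-1)/2\rfloor}\Big).
\end{align*}
For every $n$-point metric space $(X,d)$ and every $0<c\leq c_1(n)$, the space $(X,d^c)$ embeds isometrically into $\ell_1$.
\end{theorem}

The balanced graph $K_{n/2,n/2}$ shows what to expect. At the critical exponent,
\begin{align*}
J-\frac{n-2}{n-1}\big\{d_{ij}^c\big\}_{i,j=1}^n=\frac{nI_n-xx^\trans}{n-1},
\end{align*}
where $x\in\{\pm1\}^n$ indicates the classes. This is a spiked matrix whose isolated eigenvalue has just reached zero. The proof shows that nothing else can go wrong, in four steps:
\begin{enumerate}
\item[(1)] the embedding problem reduces to the realizability of one normalized matrix $C$, which is close to the identity plus a logarithmic kernel matrix;
\item[(2)] if the spectrum of $C$ stays away from zero, $C$ is realizable;
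\item[(3)] otherwise the space is nearly bipartite, and a second normalization gives a matrix close to a rank-two perturbation of the identity;
\item[(4)] near such a matrix, realizability follows from a short list of inequalities, all of which are consequences of the triangle inequality.
\end{enumerate}

\section{Preliminaries}

We work under the following hypothesis until Section~\ref{sec:special}, and again in the proofs.

\begin{assumption}[Critical exponent]
The metric space $(X,d)$ has $n$ points, $n$ is even and large, and
\begin{align*}
p\triangleq\log_2\frac n{n-2}=\frac2{n\ln2}+O(n^{-2}),\qquad D(i,j)\triangleq d_{ij}^p .
\end{align*}
\end{assumption}

The entries of $D$ need not be close to one another, because the ratios of distances are not bounded in terms of $n$. We therefore normalize by an ultrametric $u$ on $X$. Fix a total order on $X$, let $\rho_ti$ be the first point of the ball $\{j~|~u_{ij}\leq t\}$, and define
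\begin{align}
\label{eq:defM}
M_{ij}\triangleq\int_0^\infty\big(D(i,j)-D(\rho_ti,\rho_tj)\big)\,p\,t^{-p-1}dt,\qquad C\triangleq J-M .
\end{align}
The integrand vanishes for small $t$, and $C$ is symmetric with unit diagonal. Since $\rho_ti=\rho_tj$ for $t\geq u_{ij}$, we have, for $i\neq j$,
\begin{align}
\label{eq:Msplit}
M_{ij}=\Big(\frac{d_{ij}}{u_{ij}}\Big)^p+\int_0^{u_{ij}}\big(D(i,j)-D(\rho_ti,\rho_tj)\big)\,p\,t^{-p-1}dt .
\end{align}

\begin{lemma}[Normalization]
\label{lem:norm}
If $C$ is realizable, then $(X,d^p)$ embeds isometrically into $\ell_1$. Moreover, if $|\ln(d_{ij}/u_{ij})|\leq\ell$ for all $i\neq j$, where $1\leq\ell\leq\sqrt n$, then
\begin{align}
\label{eq:taylor}
C_{ij}=-p\ln(d_{ij}/u_{ij})+O(p^2\ell^2),\qquad i\neq j.
\end{align}
\end{lemma}

Call $f:[0,\infty)\to(-\infty,0]$ \emph{admissible} if it is nondecreasing and $f(t)-f(s)\leq\ln(t/s)$ for $0<s<t$. We write $F\triangleq\{f(d_{ij})\}_{i,j=1}^n$ for the associated kernel matrix.

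\begin{theorem}[Matrix equivalent]
\label{th:equiv}
There exist an ultrametric $u$ and an admissible function $f$ such that, whatever the order on $X$,
\begin{align*}
\big\|C-(I_n-pF)\big\|\leq\en,\qquad\max_{i\neq j}|C_{ij}|\leq n^{-11/20}.
\end{align*}
\end{theorem}

\begin{remark}[On the choice of $u$]
Dividing by an ultrametric removes clusters that are far apart, but may create negative eigenvalues. The ultrametric of Theorem~\ref{th:equiv} is therefore kept constant across the few ranges of scales where many points merge. On these ranges, $f$ is the logarithm up to an additive constant.
\end{remark}

An approximation in operator norm cannot decide the critical case, for which we need an exact inequality. For $v\in\RR^n$, let
\begin{align*}
G(v)\triangleq\|v\|^2-\frac1n\|v\|_1^2=\sum_i\Big(|v_i|-\frac{\|v\|_1}n\Big)^2=\frac1n\sum_{i<j}\big(|v_i|-|v_j|\big)^2 .
\end{align*}

\begin{lemma}[Cancellation inequalities]
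\label{lem:cancel}
Let $\hat d$ be a metric on a subset $X_0$ of $X$, with nonzero values in $[\delta,\Omega/2]$, and let $\hat C_{ij}\triangleq1-(\hat d_{ij}/\Omega)^p$. Then, for every $v$ supported in $X_0$,
\begin{align*}
v^\trans\hat Cv\geq(2\delta/\Omega)^p\,G(v).
\end{align*}
If in addition $v$ has integer entries and odd sum, then $v^\trans\hat Cv\geq1$.
\end{lemma}

\section{Main Results}

\subsection{Spectrum away from zero}

For matrices with small entries, positive definiteness is almost all that realizability requires.

\begin{theorem}[Realizability with a spectral gap]
\label{th:gap}
Let $C$ be symmetric with unit diagonal. If $|C_{ij}|\leq n^{-11/20}$ for $i\neq j$ and $C\succeq n^{-1/20}I_n$, then $C$ is realizable.
\end{theorem}

\subsection{Isolated eigenvalue and eigenvector}

We say that $(X,d)$ is \emph{nearly bipartite} if there exist $t>0$ and $x^0\in\{\pm1\}^n$, with $|1_n^\trans x^0|\leq\en n$, such that all but $\en n^2$ pairs satisfy
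\begin{align}
\label{eq:regular}
d_{ij}=\begin{cases}(1+\en)\,t&\text{if }x^0_i\neq x^0_j,\\(1+\en)\,2t&\text{if }x^0_i=x^0_j.\end{cases}
\end{align}

\begin{theorem}[Classes from the eigenvector]
\label{th:classes}
Let $f$ be admissible. If $pF$ has an eigenvalue at least $1-\en$, then $(X,d)$ is nearly bipartite.
\end{theorem}

The classes are given by the signs of the eigenvector. Once they are known, we can choose a normalization that loses nothing in the critical direction.

\begin{theorem}[Spiked equivalent]
\label{th:spiked}
Let $(X,d)$ be nearly bipartite. Then there exist an ultrametric, an order on $X$, a vector $x\in\{\pm1\}^n$, a number $\mu\in[1,\ln^{3/2}n]$ and a set $Y\subset X$ such that the matrix $C$ of \eqref{eq:defM} has the following properties:
\begin{enumerate}
\item[(a)] $|1_n^\trans x|\leq\en n$ and $\|C-(I_n-\frac1nxx^\trans+\frac\mu nJ)\|\leq\en$;
\item[(b)] $x_i(Cx)_i\leq\frac54$ for all $i$, and $x_i(Cx)_i\geq\frac12$ for $i\in Y$;
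\item[(c)] $v^\trans Cv\geq(1-\en)G(v)$ for every $v$ that vanishes on $Y$ and satisfies $x_iv_i\geq0$ for all $i$;
\item[(d)] $v^\trans Cv\geq1$ for every $v$ of the form $x\pm e_i$ that vanishes on $Y$.
\end{enumerate}
\end{theorem}

\subsection{Realizability at the threshold}

The last result is about matrices only.

\begin{theorem}[Realizability near the spike]
\label{th:spike_real}
Let $C$ be symmetric with unit diagonal. If $C$ satisfies {\rm(a)--(d)} for some $x$, $\mu$ and $Y$ as above, then $C$ is realizable.
\end{theorem}

\begin{remark}[Role of (d)]
Condition (d) is necessary, because $v^\trans\sigma$ is an odd integer for $v=x\pm e_i$. It can hold with equality, so no error term is allowed in it.
\end{remark}

\section{Special cases}
\label{sec:special}

\subsection{Case of distances in $[1,2]$}

Let $n\geq4$ be even and suppose that all nonzero distances lie in $[1,2]$. The off-diagonal entries of $J-\frac{n-2}{n-1}D$ are then at most $1/(n-1)$ in absolute value. By Lemma~\ref{lem:balls}(i) in the appendix, $d^p$ embeds into $\ell_1$, with no condition on the size of $n$. This elementary case contains the extremal graphs.

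\subsection{Case of $\ell_q$ targets}

\begin{corollary}[Exponents for $1\leq q<2$]
For all even $n\geq n_0$ and all $q\in[1,2)$,
\begin{align*}
c_q(n)=\frac1q\log_2\frac n{n-2}.
\end{align*}
\end{corollary}

Indeed, if $d^{cq}$ is a combination of the cut semimetrics of sets $S$, with weights $\lambda_S\geq0$, then $i\mapsto(\lambda_S^{1/q}1_{\{i\in S\}})_S$ embeds $d^c$ into $\ell_q$. Conversely, the matrix $\{\|z_i-z_j\|_q^q\}_{i,j}$ is nonpositive on vectors of sum zero, for all points $z_i\in\ell_q$ and $q\leq2$ \cite{SCH38}. Testing $K_{n/2,n/2}$ with its class vector gives $2^{cq}\leq n/(n-2)$.

\section{Concluding Remarks}

\subsection{On the size of $n$}

The threshold $n_0$ is effective but very large, and we have not tried to reduce it. Lemma~\ref{lem:cancel} holds for every even $n\geq4$. Applied to integer vectors of sum one, it shows that all hypermetric inequalities hold at the exponent \eqref{eq:value}, whatever $n\geq3$. As these inequalities characterize $\ell_1$ metrics on at most six points \cite{DL97}, Theorem~\ref{th:main} is also valid for $3\leq n\leq6$, in agreement with \cite{DM90}. The values $7\leq n<n_0$ are not covered by this article.

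\subsection{On the generic case}

The exact analysis of Theorems~\ref{th:spiked} and \ref{th:spike_real} is used only for nearly bipartite spaces. For all other spaces the cuts come from Theorem~\ref{th:gap}, that is, from a Cholesky factorization followed by a small Gaussian correction.

\section{Proofs}

\subsection{Preliminary definitions and remarks}
\label{sec:proof_prelim}

The \emph{subdominant ultrametric} $u^0_{ij}$ is the minimum, over all chains of points from $i$ to $j$, of the longest step of the chain. It satisfies $u^0\leq d\leq nu^0$.

We shall use twice the following \emph{cancellation procedure}. Start from $v^0=v$. As long as $v^{k-1}$ has entries of both signs, choose $a,b$ with $v^{k-1}_a>0>v^{k-1}_b$ for which $\delta_k\triangleq d_{ab}$ is minimal, and set
\begin{align*}
v^k=v^{k-1}-h_k(e_a-e_b),\qquad h_k=\min(v^{k-1}_a,-v^{k-1}_b).
\end{align*}
The support shrinks at each step, so the procedure stops at a vector $v^r$ whose nonzero entries have the same sign. It preserves the sum of the entries and their integrality, and $\delta_1\leq\cdots\leq\delta_r$. By minimality and the triangle inequality,
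\begin{align}
\label{eq:key}
v^{k-1}_z>0\quad\Longrightarrow\quad d_{bz}\geq\delta_k\quad\text{and}\quad d_{az}\leq d_{bz}+\delta_k .
\end{align}
The same holds with $a$ and $b$ exchanged when $v^{k-1}_z<0$.

\subsection{Proof of Theorem~\ref{th:main}}

The upper bound was proved in Section~\ref{sec:motivation}. The value \eqref{eq:value} is the same for $n=2m+1$ and $n=2m+2$, so after adding a point we may assume that $n$ is even, and \eqref{eq:value} equals $p$. Since $d^{c/p}$ is a metric for $c\leq p$, it suffices to embed $d^p$.

Let $C$ be given by Theorem~\ref{th:equiv}. If $C\succeq n^{-1/20}I_n$, it is realizable by Theorem~\ref{th:gap}. Otherwise $pF$ has an eigenvalue at least $1-\en$, and $(X,d)$ is nearly bipartite by Theorem~\ref{th:classes}. The matrix of Theorem~\ref{th:spiked} is then realizable by Theorem~\ref{th:spike_real}. In both cases Lemma~\ref{lem:norm} gives the embedding.

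\subsection{Proofs of Lemma~\ref{lem:norm} and Lemma~\ref{lem:cancel}}

\subsubsection{Normalization}

Fix $i,j$ and put $g(t)=D(\rho_ti,\rho_tj)$. This is a finite linear combination of indicators of intervals $[0,t_k)$. Since $\rho_t\circ\rho_s=\rho_{\max(s,t)}$,
\begin{align*}
M_{\rho_si,\rho_sj}=\int_s^\infty\big(g(s)-g(t)\big)\,p\,t^{-p-1}dt.
\end{align*}
For the indicator of $[0,t_k)$, the right-hand side is $t_k^{-p}1_{\{s<t_k\}}$, whose integral against $ps^{p-1}ds$ is $1$. By linearity,
\begin{align*}
D(i,j)=g(0)=\int_0^\infty M_{\rho_si,\rho_sj}\,ps^{p-1}ds .
\end{align*}
If $C$ is realizable, $M$ is an $\ell_1$ semimetric. Then $D$ is a finite nonnegative combination of pull-backs of $M$, and is an $\ell_1$ metric.

To prove \eqref{eq:taylor}, we bound the integral in \eqref{eq:Msplit}. For $t<u_{ij}$, the pair $(\rho_ti,\rho_tj)$ is still at $u$-distance $u_{ij}$. Both values of $D$ are therefore $u_{ij}^p(1+O(p\ell))$, and the range $e^{-3\ell}u_{ij}\leq t<u_{ij}$ contributes $O(p\ell)(e^{3p\ell}-1)=O(p^2\ell^2)$. For smaller $t$, the two $d$-distances are at least $e^{-\ell}u_{ij}$ and differ by at most $2e^\ell t$. Their $p$-th powers then differ by at most $2pe^{2\ell}u_{ij}^{p-1}t$, and this range contributes $O(p^2e^{2\ell-3\ell(1-p)})=O(p^2)$. It remains to expand $(d_{ij}/u_{ij})^p$ to first order.

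\subsubsection{Cancellation inequalities}

Run the cancellation procedure for the metric $\hat d$. Put $\Phi(v)=\sum_{i,j}v_iv_j\hat d_{ij}^{\,p}$ and $\theta=2^p-1$, so that $2(1+\theta)/n=\theta$. Consider step $k$, and write $h=h_k$ and $v'=v^k$. By \eqref{eq:key} and the concavity of $t^p$, we have $\hat d_{az}^{\,p}-\hat d_{bz}^{\,p}\leq\theta\delta_k^p$ when $v'_z>0$, and symmetrically when $v'_z<0$. For $z=a$ or $z=b$, the corresponding difference is exactly $-\delta_k^p$. Hence
\begin{align*}
\Phi(v^{k-1})-\Phi(v^k)&\leq2h\delta_k^p\Big[\theta\|v'\|_1-(1+\theta)\big(|v'_a|+|v'_b|\big)-h\Big]\\
&=-(2\delta_k)^p\big(G(v^{k-1})-G(v^k)\big).
\end{align*}
The equality follows from $\|v^{k-1}\|_1=\|v'\|_1+2h$ and $\|v^{k-1}\|^2=\|v'\|^2+2h(|v'_a|+|v'_b|)+2h^2$. Let $\gamma=(2\delta/\Omega)^p$ and $\gamma_k=(2\delta_k/\Omega)^p$, so that $\gamma\leq\gamma_1\leq\cdots\leq\gamma_r\leq1$. As the sum of the entries is preserved,
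\begin{align*}
v^\trans\hat Cv\geq(v^r)^\trans\hat Cv^r+\sum_{k=1}^r\gamma_k\big(G(v^{k-1})-G(v^k)\big).
\end{align*}
The entries of $\hat C$ are nonnegative, so the first term is at least $\|v^r\|^2=G(v^r)+\frac1n(1_n^\trans v)^2$. If $G(v^k)\geq g$ for all $k$, summation by parts shows that the second term is at least $\gamma(G(v)-g)-(G(v^r)-g)$. Thus
\begin{align*}
v^\trans\hat Cv\geq\gamma\big(G(v)-g\big)+g+\frac1n(1_n^\trans v)^2 .
\end{align*}
The choice $g=0$ gives the first claim. If $v$ is an integer vector with odd sum, so is each $v^k$. Since $n$ is even, the $n$ integers $|v^k_i|$ are not all equal, so $G(v^k)\geq1-\frac1n$. The choice $g=1-\frac1n$ gives the second claim.

\subsection{Proof of Theorem~\ref{th:equiv}}

\subsubsection{Levels}

Let $\lambda=n^{1/10}$ and $t_k=e^{(k+\omega)\lambda}$ for $k\in\mathbb Z$. Call a pair \emph{borderline} if its distance is within a factor $n^3$ of some $t_k$. By averaging, we can choose $\omega\in[0,1)$ so that there are $O(n^{1.9}\ln n)$ borderline pairs.

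A \emph{$k$-cluster} is a closed $u^0$-ball of radius $t_k$. Its diameter is at most $nt_k$. In each $k$-cluster, choose a $(k-1)$-cluster of maximal cardinality and call it \emph{heavy}. Call the others \emph{light}, and let $m_k$ be the total number of points in light $(k-1)$-clusters. The cluster of a point at least doubles each time it is light, so $\sum_km_k\leq n\log_2n$. Say that level $k$ is \emph{crowded} if $m_k>n^{0.7}$. At most $n^{0.3}\log_2n$ levels are crowded.

\subsubsection{The ultrametric}

For a $(k-1)$-cluster $S$, let $S_*$ be the heavy cluster in the same $k$-cluster, and let $h_k(S)$ be the point of $[t_{k-1},t_k]$ nearest to $d(S,S_*)$. A pair $(i,j)$ has \emph{level} $k$ if $t_{k-1}<u^0_{ij}\leq t_k$. Its points then lie in distinct $(k-1)$-clusters $S,S'$ of one $k$-cluster, and we set
\begin{align*}
u^1_{ij}\triangleq\max\big(h_k(S),h_k(S')\big)\in[t_{k-1},t_k].
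\end{align*}
This is an ultrametric. Indeed, the three pairs of a triple either have the same level, in which case the inequality is that of a maximum, or two of them join the same two clusters and the third has a lower level.

For a pair of level $k$ we have $t_{k-1}<d_{ij}\leq nt_k$, so $|\ln(d_{ij}/u^1_{ij})|\leq2\lambda$. If $S'=S_*$, we also have
\begin{align*}
t_{k-1}<d(S,S_*)\leq d_{ij}\leq d(S,S_*)+2nt_{k-1}.
\end{align*}
In that case $\ln(d_{ij}/u^1_{ij})$ is $O(\ln n)$, and it is $O(n^{-2})$ if the pair is not borderline.

Let $B$ be the union of the intervals $[\ln t_{k-1},\ln t_k]$ over the crowded levels. Its length satisfies $|B|\leq n^{0.4}\log_2n$. Define
\begin{align*}
f(t)\triangleq-\big|B\cap[\ln t,\infty)\big|,\qquad f(0)\triangleq-|B|,\qquad\psi(t)\triangleq te^{-f(t)}.
\end{align*}
The function $f$ is admissible. As a function of $\ln t$, $\ln\psi$ is nondecreasing, $1$-Lipschitz, and constant on each interval of $B$. Hence $u_{ij}\triangleq\psi(u^1_{ij})$, for $i\neq j$, defines an ultrametric, and
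\begin{align*}
\ln(d_{ij}/u_{ij})=f(d_{ij})+R_{ij},\qquad R_{ij}\triangleq\ln\psi(d_{ij})-\ln\psi(u^1_{ij}).
\end{align*}

\subsubsection{Control of the remainder}

Set $R_{ii}=0$. For a pair whose level is crowded, $|R_{ij}|\leq\ln n$, and $R_{ij}=0$ unless the pair is borderline. For a pair that meets the heavy cluster, $R_{ij}=O(\ln n)$, and $R_{ij}=O(n^{-2})$ unless the pair is borderline. The remaining pairs join two light clusters at a level that is not crowded. They satisfy $|R_{ij}|\leq2\lambda$, and their number is at most $n^{0.7}\sum_km_k\leq n^{1.7}\log_2n$. Altogether,
\begin{align*}
\|R\|_F^2=O(n^{1.9}\ln^3n).
\end{align*}
Lemma~\ref{lem:norm} applies with $\ell=n^{0.42}$. It gives $C_{ij}=O(n^{-0.58})$ for $i\neq j$, and
\begin{align*}
\big\|C-(I_n-pF)\big\|\leq p|B|+p\|R\|_F+O(np^2\ell^2)\leq\en .
\end{align*}

\subsection{Proof of Theorem~\ref{th:gap}}

Let $\epsilon=\frac12n^{-1/20}$ and $C'=(C-\epsilon I_n)/(1-\epsilon)$. This matrix has unit diagonal and satisfies $C'\succeq\epsilon I_n$. The off-diagonal part of each of its rows has squared norm at most $2n^{-1/10}$. It suffices to find a realizable $\tilde C$ with $\|C'-\tilde C\|\leq\epsilon/2$. Indeed,
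\begin{align*}
C=(1-\epsilon)\tilde C+\epsilon\Big(I_n+\frac{1-\epsilon}\epsilon(C'-\tilde C)\Big),
\end{align*}
and the last matrix is then realizable by Lemma~\ref{lem:balls}(ii).

Write $C'=L\Lambda L^\trans$, with $L$ unit lower triangular and $\Lambda$ diagonal. Let $C'_{<k}$ be the leading block of size $k-1$, and let $c_k$ be the corresponding part of column $k$. The Schur complement formula gives
\begin{align*}
\sum_{j<k}L_{kj}^2\Lambda_j=1-\Lambda_k=c_k^\trans(C'_{<k})^{-1}c_k\leq4n^{-1/20}.
\end{align*}
In particular, $\sum_{j<k}L_{kj}^2\leq8n^{-1/20}$.

We draw the signs in order. Given $\xi_1,\ldots,\xi_{k-1}$, let $m_k=\sum_{j<k}L_{kj}\xi_j$, and let $\bar m_k$ be the point of $[-1,1]$ nearest to $m_k$. Draw $\sigma_k=\pm1$ with conditional mean $\bar m_k$, and set $\xi_k=\sigma_k-\bar m_k$. The $\xi_k$ are martingale differences bounded by $2$. By Azuma's inequality, $|m_k|>1$ has probability at most $2\exp(-n^{1/20}/64)$, while $|m_k|\leq2\sqrt n$ always. Replacing $\bar m_k$ by $m_k$ therefore changes all second moments by $O(n^{-10})$.

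Let $\Lambda'_k=\EE[\xi_k^2]=1-\EE[\bar m_k^2]$. By orthogonality of the $\xi_j$,
\begin{align*}
\Lambda'_k=1-\sum_{j<k}L_{kj}^2\Lambda'_j+O(n^{-10}).
\end{align*}
Comparing with the recursion for $\Lambda$ gives $\max_k|\Lambda'_k-\Lambda_k|=O(n^{-10})$. Finally $\sigma_k=(L\xi)_k+\bar m_k-m_k$, so $\tilde C=\EE[\sigma\sigma^\trans]$ agrees with $L\Lambda'L^\trans$, and hence with $C'$, up to $O(n^{-10})$ in each entry. This concludes the proof.

\subsection{Proof of Theorem~\ref{th:classes}}

There are a unit vector $v$ and a number $\epsilon=n^{-\alpha}$, with $\alpha>0$ fixed, such that $v^\trans Fv\geq(1-\epsilon)\frac n2\ln2$. We may assume that $1_n^\trans v\geq0$. Run the cancellation procedure, letting step $k$ last for a time $h_k$. This gives
\begin{align*}
v=\int_0^N(e_{a_s}-e_{b_s})\,ds+v^r,\qquad v^r\geq0,\qquad N=\tfrac12\big(\|v\|_1-1_n^\trans v\big),
\end{align*}
where $\delta(s)\triangleq d(a_s,b_s)$ is nondecreasing. For $s<s'$, put
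\begin{align*}
\phi_{ss'}=f(d(a_s,a_{s'}))-f(d(b_s,a_{s'})),\qquad\phi'_{ss'}=f(d(b_s,b_{s'}))-f(d(a_s,b_{s'})).
\end{align*}
By \eqref{eq:key} and admissibility, both are at most $\ln2$. So is $f(d(a_s,z))-f(d(b_s,z))$ for $z$ in the support of $v^r$. Moreover $(v^r)^\trans Fv^r\leq0$. With $W\triangleq\iint_{s<s'}(2\ln2-\phi_{ss'}-\phi'_{ss'})\,ds\,ds'\geq0$, we obtain
\begin{align*}
v^\trans Fv\leq2N(N+1_n^\trans v)\ln2-2W=\frac{\ln2}2\Big(n-nG(v)-(1_n^\trans v)^2\Big)-2W .
\end{align*}
Therefore $G(v)\leq\epsilon$, $1_n^\trans v\leq\sqrt{\epsilon n}$ and $W\leq\epsilon n$.

Let $x^0$ be the vector of signs of $v$, chosen arbitrarily at zero entries. Then $\|v-x^0/\sqrt n\|^2\leq2\epsilon$. It follows that $|1_n^\trans x^0|=O(\sqrt\epsilon\,n)$ and $N=\frac12\sqrt n\,(1+O(\sqrt\epsilon))$. It also follows that, for $s$ uniform on $[0,N]$, the laws of $a_s$ and $b_s$ are within $O(\sqrt\epsilon)$, in total variation, of the uniform laws on the two classes of $x^0$.

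Call $s<s'$ \emph{good} if $\phi_{ss'}$ and $\phi'_{ss'}$ are both at least $\ln2-\sqrt\epsilon$. By Markov's inequality, the other pairs have measure $O(\sqrt\epsilon\,N^2)$. For a good pair, admissibility and \eqref{eq:key} give
\begin{align*}
2e^{-\sqrt\epsilon}\,d(b_s,a_{s'})\leq d(a_s,a_{s'})\leq d(b_s,a_{s'})+\delta(s),\qquad d(b_s,a_{s'})\geq\delta(s),
\end{align*}
and likewise with $a$ and $b$ exchanged. Thus, up to factors $1+O(\sqrt\epsilon)$,
\begin{align}
\label{eq:good}
d(b_s,a_{s'})=d(a_s,b_{s'})=\delta(s),\qquad d(a_s,a_{s'})=d(b_s,b_{s'})=2\delta(s).
\end{align}

It remains to see that $\delta$ is nearly constant. Let $h=\epsilon^{1/6}$, and draw $s,s',s''$ independently and uniformly from $[0,hN]$, $[(1-2h)N,(1-h)N]$ and $[(1-h)N,N]$. The three pairs are good with probability $1-O(\sqrt\epsilon/h^2)>0$. In that event, \eqref{eq:good} and the inequality $d(a_{s'},a_{s''})\leq d(b_s,a_{s'})+d(b_s,a_{s''})$ give $\delta(s')\leq(1+O(\sqrt\epsilon))\delta(s)$. By monotonicity, $\delta=(1+O(\sqrt\epsilon))\,t$ on $[hN,(1-2h)N]$, where $t\triangleq\delta(hN)$.

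So \eqref{eq:good} holds with $t$ in place of $\delta(s)$ for all but a fraction $O(h)$ of the pairs $(s,s')\in[0,N]^2$. The total variation estimate turns this into \eqref{eq:regular}.

\subsection{Proof of Theorem~\ref{th:spiked}}

Rescale so that $t=1$. Call a pair \emph{regular} if it satisfies \eqref{eq:regular}. All but $\en n$ points are \emph{typical}, in the sense that they belong to at most $\en n$ irregular pairs. Fix a typical point $o$. Note that every ball of radius $\frac13$ has at most $\en n$ points, since all its pairs are irregular.

Let $T=n^{20}$ and $\Omega=2nT$, and define $u_{ij}\triangleq\Omega\,\chi(u^0_{ij})$, where
\begin{align*}
\chi(s)\triangleq\begin{cases}Ts&\text{if }s<1/T,\\1&\text{if }1/T\leq s\leq T,\\s/T&\text{if }s>T.\end{cases}
\end{align*}
This is an ultrametric, and \eqref{eq:taylor} holds with $\ell=O(\ln n)$. Let
\begin{align*}
Y\triangleq\{i~|~u^0_{io}>T\},\qquad X_0\triangleq X\setminus Y.
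\end{align*}
Call two distinct points \emph{twins} if $u^0_{ij}<1/T$. The order on $X$ is arbitrary, except in one case specified at the end of the proof.

\subsubsection{Properties {\rm(a)} and {\rm(b)}}

Put $\mu\triangleq np\ln\Omega-1$, which is of order $\ln n$. By \eqref{eq:taylor}, all off-diagonal entries of $C$ are $O(n^{-1}\ln n)$. Regular pairs have $u_{ij}=\Omega$, so $C_{ij}=(\mu-x^0_ix^0_j+\en)/n$ for them. Bounding the operator norm by the Frobenius norm gives (a) for $x^0$. It gives (a) as well for any sign vector that differs from $x^0$ at $\en n$ places.

Define $g(i)\triangleq p\sum_{j\neq i}x^0_j\ln(d_{ij}/u_{ij})$, and call \emph{cells} the closed $u^0$-balls of radius $n^{-2}$. Each term of $g(i)$ is $O(n^{-1}\ln n)$, so any $\en n$ terms may be ignored. We obtain three facts.
\begin{itemize}
\item If $i$ is typical, then $g(i)=x^0_i+\en$.
\item If $i,i'$ lie in one cell, then $g(i)-g(i')=\en$. Indeed $d_{ii'}\leq1/n$, and whenever $d_{ij}>\frac13$ we have $u_{i'j}=u_{ij}$ and $d_{i'j}/d_{ij}=1+O(1/n)$.
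\item If $i\in Y$, then $g(i)=\en$. Indeed, whenever $d_{jo}\leq3$ we have $u_{ij}=u_{io}$ and $d_{ij}/d_{io}=1+O(1/T)$, while $|1_n^\trans x^0|\leq\en n$.
\end{itemize}
On each cell, let $x$ be the sign of $g$ at one chosen point of the cell, with either sign if this value is zero. Then $x$ agrees with $x^0$ at typical points, which proves (a). Moreover $x_ig(i)\geq-\en$ for all $i$, and $x_i(Cx)_i=1-x_ig(i)+\en$ by \eqref{eq:taylor}. This proves (b). Note that $x$ does not depend on the order.

\subsubsection{Comparison with a truncated metric}

On $X_0$, set $\hat d_{ij}\triangleq\max(d_{ij},n^{-2})$ for $i\neq j$. This is a metric of diameter at most $\Omega/2$, so Lemma~\ref{lem:cancel} applies with $(2\delta/\Omega)^p=1-\en$.

Let $v$ be supported in $X_0$, with $x_iv_i\geq0$ for all $i$. Pairs with $d_{ij}<n^{-2}$ lie in one cell, so $v_iv_j\geq0$ for them. Hence
\begin{align}
\label{eq:trunc}
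(1_n^\trans v)^2-\Omega^{-p}v^\trans Dv\geq v^\trans\hat Cv .
\end{align}
If $X_0$ contains no twins, the integral in \eqref{eq:Msplit} vanishes on $X_0$, and the left-hand side of \eqref{eq:trunc} is $v^\trans Cv$. Properties (c) and (d) then follow from Lemma~\ref{lem:cancel}.

Assume from now on that $X_0$ contains twins, and let $i\neq j$ belong to $X_0$. If $d_{ij}<n^{-3}$, which includes all twins, then $d_{ij}/u_{ij}\leq n^{-1}\hat d_{ij}/\Omega$. By \eqref{eq:taylor}, $C_{ij}\geq\hat C_{ij}+p$. If $d_{ij}\geq n^{-3}$, then $u_{ij}=\Omega$. For $t<\Omega$, the map $\rho_t$ moves each point by at most $n^{-19}t/\Omega$, so the integral in \eqref{eq:Msplit} is $O(n^{-16})$. Consequently, for any twins $i,j\in X_0$,
\begin{align}
\label{eq:margin}
v^\trans Cv\geq v^\trans\hat Cv+p\,|v_iv_j|-O(n^{-16})\|v\|_1^2 .
\end{align}

\subsubsection{Properties {\rm(c)} and {\rm(d)}}

Let $\bar v=\|v\|_1/n$, so that the error in \eqref{eq:margin} is $O(n^{-14})\bar v^2$. If $|v_i|$ and $|v_j|$ are both at least $\bar v/2$, the term $p|v_iv_j|$ absorbs this error. Otherwise $G(v)\geq\bar v^2/4$, and the error is at most $G(v)/n$. In both cases (c) follows from Lemma~\ref{lem:cancel}.

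Now let $v=x\pm e_k$ vanish on $Y$. If the support of $v$ contains a pair of twins, (d) follows from \eqref{eq:margin} and Lemma~\ref{lem:cancel}. Otherwise $v_k=0$ and every pair of twins in $X_0$ contains $k$. Being equal or twins is an equivalence relation, so there is exactly one such pair $\{a,b\}$, and $Y=\emptyset$.

In this last case, let $v^a$ be $x$ with its entry $b$ set to zero, and let $v^b$ be $x$ with its entry $a$ set to zero. Name the twins so that $(v^b)^\trans Dv^b\leq(v^a)^\trans Dv^a$, and order $X$ so that $a$ precedes $b$. For $t<\Omega$, the map $\rho_t$ fixes every point, except that it sends $b$ to $a$ when $t\geq u_{ab}$. As $x_a=x_b$, \eqref{eq:Msplit} gives
\begin{align*}
(v^a)^\trans Mv^a&=\Omega^{-p}(v^a)^\trans Dv^a,\\
(v^b)^\trans Mv^b&=\Omega^{-p}(v^b)^\trans Dv^b+\big(u_{ab}^{-p}-\Omega^{-p}\big)\big((v^b)^\trans Dv^b-(v^a)^\trans Dv^a\big).
\end{align*}
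Thus $v^\trans Mv\leq\Omega^{-p}v^\trans Dv$ for both vectors, and (d) follows from \eqref{eq:trunc} and Lemma~\ref{lem:cancel}.

\subsection{Proof of Theorem~\ref{th:spike_real}}

Conjugate $C$ by the diagonal matrix of $x$. This turns $x$ into $1_n$, and $1_n$ into a sign vector $w$. With $C_*\triangleq(nI_n-J)/(n-1)$, property (a) becomes
\begin{align}
\label{eq:close}
|1_n^\trans w|\leq\en n,\qquad\Big\|C-C_*-\frac\mu nww^\trans\Big\|\leq\en .
\end{align}
Set $y\triangleq C1_n$ and $V\triangleq1_n^\trans C1_n$. In a realization of $C$, these are the moments $\EE[S\sigma]$ and $\EE[S^2]$ of the even integer $S=1_n^\trans\sigma$. We first treat the case of a small $y$, and then reduce to it.

\subsubsection{Case of a small $y$}

\begin{lemma}
\label{lem:local}
Let $C$ be symmetric with unit diagonal and satisfy \eqref{eq:close}, with $1\leq\mu\leq\ln^2n$. Let $\Gamma=\nu I_n+\frac\mu nww^\trans$, where $\nu>0$ and $\mu\nu=o(1)$. If $2\|y\|_\infty\leq V$ and $yy^\trans\preceq V\Gamma$, then $C$ is realizable.
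\end{lemma}

\begin{proof}
Suppose first that $V>0$. Let
\begin{align*}
k=\lceil5\sqrt V\rceil,\qquad\omega=\frac V{4k^2}\leq\frac1{100},\qquad\beta=\frac{2k}Vy .
\end{align*}
If $k=1$, then $\|\beta\|_\infty\leq1$ by assumption. If $k\geq2$, then $k\leq10\sqrt V$ and $|\beta_i|\leq20\sqrt{\Gamma_{ii}}\leq1$. Thus $\beta\in[-1,1]^n$, and its entries sum to $2k$.

We round $\beta$ by pivotal sampling. While some entries differ from $\pm1$, there are two such entries $i,j$, because $n$ and $2k$ are even. Move along $\pm(e_i-e_j)$ to the boundary of the cube, with probabilities that give the step mean zero. This ends at a sign vector $\sigma$ with mean $\beta$ and sum $2k$. Its covariance $\Sigma$ is a nonnegative combination of the matrices $(e_i-e_j)(e_i-e_j)^\trans$ and has diagonal entries at most $1$, so $\|\Sigma\|\leq2$. The realizable matrix $C_1=\beta\beta^\trans+\Sigma$ satisfies
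\begin{align*}
\omega C_11_n=y,\qquad\omega C_1=\frac{yy^\trans}V+\omega\Sigma .
\end{align*}

Write $y=\kappa w/\sqrt n+y_\perp$ with $y_\perp\perp w$. From $yy^\trans\preceq V\Gamma$ we get $\kappa^2\leq V(\mu+\nu)$ and $\|y_\perp\|^2\leq V\nu$. Hence, with $\mu'=\max(\mu-\kappa^2/V,0)$,
\begin{align*}
\Big\|\frac\mu nww^\trans-\frac{yy^\trans}V-\frac{\mu'}nww^\trans\Big\|=O(\sqrt{\mu\nu})=o(1).
\end{align*}
If $V=0$, then $y=0$, and we take $\omega=0$ and $\mu'=\mu$ instead.

Change $\frac12|1_n^\trans w|$ signs of $w$ to obtain $w'$ with sum zero, and let $C_2=w'(w')^\trans$. Then $\frac{\mu'}n\|ww^\trans-C_2\|\leq\en$. The matrix
\begin{align*}
C_3\triangleq\frac{C-\omega C_1-\frac{\mu'}nC_2}{1-\omega-\frac{\mu'}n}
\end{align*}
has unit diagonal and satisfies $C_31_n=0$. Its numerator equals $C_*-\omega\Sigma$ up to $o(1)$ in operator norm, so $\|C_3-C_*\|\leq\frac18$. By Lemma~\ref{lem:balanced}, $C_3$ is realizable. So is $C$, as a convex combination of $C_1$, $C_2$ and $C_3$.
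\end{proof}

\subsubsection{Removal of the large entries of $y$}

Let
\begin{align*}
\nu=\ln^{-2}n,\qquad\tau=\ln^{-3}n,\qquad Z=\{i~|~y_i>\tau\},\qquad z=|Z|.
\end{align*}
By (b), $Y\subset Z$. By \eqref{eq:close}, $\|y\|\leq\en\sqrt n$, so $z\leq\en n$. Let $H$ be the symmetric matrix with
\begin{align*}
H_{ij}=\frac{y_i-\tau}{n-z}\qquad(i\in Z,\ j\notin Z)
\end{align*}
and with zero entries on $Z\times Z$ and $Z^c\times Z^c$. By (b), the off-diagonal entries of $C_*+\frac43H$ are at most $1/(n-1)$ in absolute value. This matrix is therefore realizable by Lemma~\ref{lem:balls}(i). Since
\begin{align*}
C=\frac34\Big(C_*+\frac43H\Big)+\frac14C',\qquad C'\triangleq C_*+4(C-C_*-H),
\end{align*}
it remains to realize $C'$.

As $\|H\|_F=O(\sqrt{z/n})$, the matrix $C'$ satisfies \eqref{eq:close} with $4\mu$ in place of $\mu$. Put $a=\sum_{i\in Z}(y_i-\tau)$. Then $C'1_n=4y'$ and $1_n^\trans C'1_n=4V'$, where
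\begin{align*}
y'_i=\tau\quad(i\in Z),\qquad y'_j=y_j-\frac a{n-z}\leq\tau\quad(j\notin Z),\qquad V'=V-2a .
\end{align*}
By Lemma~\ref{lem:local}, applied with $4\mu$ and $4\nu$, it suffices to prove that
\begin{align}
\label{eq:goal}
y'(y')^\trans\preceq V'\Gamma\qquad\text{and}\qquad2\|y'\|_\infty\leq V',\qquad\text{where }\Gamma=\nu I_n+\frac\mu nww^\trans.
\end{align}

\subsubsection{Completion of the proof}

Let $\xi$ have all its entries at least $-1$, and equal to $-1$ on $Z$. Apply (c) to $v=1_n+\xi$, for which $G(v)=\xi^\trans(I_n-J/n)\xi$. Together with \eqref{eq:close}, this gives
\begin{align*}
V+2\xi^\trans y+\frac\mu n(w^\trans\xi)^2+\en\|\xi\|^2\geq0 .
\end{align*}
The same inequality holds for $V'$ and $y'$. Indeed, $V+2\xi^\trans y$ differs from $V'+2\xi^\trans y'$ by $\frac{2a}{n-z}\sum_{j\notin Z}\xi_j$. This is $O(z/\sqrt n)\|\xi\|\leq\en\|\xi\|^2$, because $\|\xi\|^2\geq z$.

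Now let $\zeta$ be any vector with entries at least $-1$ and with $|\zeta_i|\leq\frac14$ on $Z$. Form $\xi$ by replacing its entries on $Z$ by $-1$. Then
\begin{align*}
\xi^\trans y'\leq\zeta^\trans y'-\tfrac34\tau z,\qquad\|\xi\|^2\leq\|\zeta\|^2+z,\qquad\frac{|w^\trans(\xi-\zeta)|}{\sqrt n}\leq\frac{2z}{\sqrt n}\leq\en\sqrt z .
\end{align*}
Since $\en z\leq\frac14\tau z$, we deduce that
\begin{align}
\label{eq:master}
V'+2\zeta^\trans y'+\frac\mu n(w^\trans\zeta)^2+\en\|\zeta\|^2\geq\frac54\tau z .
\end{align}

Take $\zeta=-\Gamma^{-1}y'$. We have $|w^\trans y'|/n\leq\|y'\|/\sqrt n\leq\en$, so $\zeta_i=-y'_i/\nu+\en$. As $\tau/\nu\to0$, this choice is allowed. Using $\en\leq\nu$ in \eqref{eq:master}, we find
\begin{align}
\label{eq:Vprime}
V'\geq(y')^\trans\Gamma^{-1}y'+\frac54\tau z .
\end{align}
The first claim of \eqref{eq:goal} follows by the Cauchy--Schwarz inequality.

For the second claim, note that $(1_n\pm e_i)^\trans C(1_n\pm e_i)=V\pm2y_i+1$. If $z=0$, then $Y=\emptyset$, $y'=y$ and $V'=V$, and the claim is exactly (d). If $Z=\{i\}$, then (d) applies to $1_n-e_i$ and gives $V\geq2y_i$, that is, $V'\geq2\tau$. If $z\geq2$, then $V'\geq2\tau$ by \eqref{eq:Vprime}. In these last two cases $2y'_j\leq2\tau\leq V'$ for all $j$. A negative entry $y'_j$ has $j\notin Z$, and \eqref{eq:master} with $\zeta=e_j$ gives
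\begin{align*}
V'+2y'_j\geq\frac54\tau-\en\geq0 .
\end{align*}
This proves \eqref{eq:goal}, and the theorem.

\appendix

\section*{Appendix: realizability lemmas}

\begin{lemma}[Neighborhoods of the identity]
\label{lem:balls}
Let $E$ be a symmetric $N\times N$ matrix with zero diagonal. Then $I_N+E$ is realizable in each of the following cases:
\begin{enumerate}
\item[(i)] $N$ is even and $|E_{ij}|\leq1/(N-1)$ for all $i,j$;
\item[(ii)] $\|E\|\leq\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Draw a uniform perfect matching. Independently for each matched pair $\{i,j\}$, draw two centered signs with correlation $(N-1)E_{ij}$. A given pair is matched with probability $1/(N-1)$, which gives the result.

(ii) The $k$-th entrywise power of $E$ is a principal submatrix of $E^{\otimes k}$, so its norm is at most $\|E\|^k$. Expanding the sine entry by entry, we see that $\{\sin(\frac\pi2E_{ij})\}_{i,j}$ has norm at most $\sinh(\pi/4)<1$. Adding $I_N$ to it gives the covariance of a centered Gaussian vector with unit variances. Two standard Gaussian variables with correlation $r$ have signs with correlation $\frac2\pi\arcsin r$. The signs of this vector therefore realize $I_N+E$.
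\end{proof}

\begin{lemma}[Balanced signs]
\label{lem:balanced}
Let $n\geq4$ be even, and let $\Delta$ be symmetric with zero diagonal, $\Delta1_n=0$ and $\|\Delta\|\leq\frac18$. Then $(nI_n-J)/(n-1)+\Delta$ is realizable.
\end{lemma}

\begin{proof}
Draw a uniform perfect matching, and let $U$ be the $n\times\frac n2$ matrix with one column $e_i-e_j$ for each matched pair. Let $E$ be the off-diagonal part of $\frac{n-3}{n-2}U^\trans\Delta U$. Since $U^\trans U=2I_{n/2}$, we have $\|E\|\leq4\|\Delta\|\leq\frac12$. By Lemma~\ref{lem:balls}(ii), we can draw a sign vector $s$ realizing $I_{n/2}+E$. Set $\sigma=Us$.

Fix $i\neq k$. With probability $1/(n-1)$ they are matched, and then $\sigma_i\sigma_k=-1$. Otherwise their partners $j,l$ form a uniform pair of distinct points outside $\{i,k\}$, and the conditional mean of $\sigma_i\sigma_k$ is $\frac{n-3}{n-2}(\Delta_{ik}-\Delta_{il}-\Delta_{jk}+\Delta_{jl})$. As $\Delta$ has zero diagonal and zero row sums, the average of the bracket over $j,l$ is
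\begin{align*}
\Delta_{ik}\Big(1+\frac2{n-2}+\frac2{(n-2)(n-3)}\Big)=\frac{n-1}{n-3}\Delta_{ik}.
\end{align*}
This second case has probability $(n-2)/(n-1)$, so $\EE[\sigma_i\sigma_k]=-\frac1{n-1}+\Delta_{ik}$.
\end{proof}

\end{document}
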